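# Lines of high contact and the connecting gonality of a very general hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbf P^{n+1}$ be a very general hypersurface of degree $d\ge 2n+2$. We show that the least gonality of a curve through two general points of $X$ is $d-\lfloor(1+\sqrt{8n+1})/2\rfloor$ for all $n$ outside a set of density zero, and is within one of this number for all large $n$. The proof rests on a bound for the degrees of rational curves in the varieties of lines having high contact with $X$ at a point.

## Introduction

The *gonality* of an irreducible projective curve is the least degree of a map from its normalization onto $\mathbf P^1$. The *connecting gonality* of a projective variety is the least $c$ for which two general points lie on an irreducible curve of gonality $c$. It equals 1 precisely when the variety is rationally connected. Asking for a curve through only one general point gives the *covering gonality*.

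Both invariants were introduced by Bastianelli, De Poi, Ein, Lazarsfeld, and Ullery [3], who showed that for a smooth hypersurface $X\subset \mathbf P^{n+1}$ of degree $d\ge n+2$ they lie between $d-n$ and $d-1$. Suppose that $X$ is very general and $d\ge 2n+2$. In [1], Bastianelli, Ciliberto, Flamini, and Supino determined the covering gonality to within one; it is $d-2\sqrt n+O(1)$. They also posed the corresponding problem for the connecting gonality [1, §5]. In [2] they proved that, for $n\ge4$,
$$
d-\left\lfloor\frac{\sqrt{16n+25}-3}{2}\right\rfloor\le \operatorname{conn.gon}(X)\le d-h(n),
\qquad h(n):=\left\lfloor\frac{1+\sqrt{8n+1}}{2}\right\rfloor. \tag{1}
$$
To our knowledge these are the best bounds so far. They are about $(2-\sqrt2)\sqrt n$ apart, and the lower one differs from the covering gonality only by a bounded amount.

Here we show that the upper bound gives the true value, apart from a possible error of one in a sparse set of dimensions. For all large $n$ the connecting gonality is either $d-h(n)$ or $d-h(n)-1$. It is $d-h(n)$ unless $n$ lies less than $2000n^{1/4}$ below a triangular number. In those remaining dimensions we do not decide between the two values.

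The lines having contact of order at least $h$ with $X$ at a point $p$ form a subvariety $\Lambda_p^h$ of $\mathbf P^n$, cut out by forms of degrees $1,2,\dots,h-1$. By [1], curves of small gonality come from rational curves on these varieties. The number $h(n)$ is the largest $h$ with $\binom h2\le n$, which is the condition for the general $\Lambda_p^h$ to be Fano. We prove that slightly beyond the Fano range the rational curves on $\Lambda_p^h$ have bounded degree, for every $p$.

This is a statement of the kind conjectured by Voisin for very general hypersurfaces of general type [14, Conjecture 3.9]. Results in that direction were obtained by Riedl and Yang [12] for hypersurfaces of degree at least $(3n+1)/2$ in $\mathbf P^n$, and by Bastianelli and Pacienza [4] for complete intersections of large total degree. In our situation the total degree is only $n+O(\sqrt n)$.

Our main tool is a count of the hypersurfaces which move along with a point of a rational curve. The moving hyperplanes form the kernel bundle used by Ein [9], Voisin [13], Clemens and Ran [6], and Coskun and Riedl [7] to study subvarieties of general hypersurfaces. Like these authors, we differentiate the condition that a curve deform with its equations. This gives an upper bound for a Hilbert function in two variables, which we play against a lower bound of Castelnuovo's type.

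Sections 1 and 2 set up the Hilbert function and the two bounds. In §3 we bound the degrees of rational curves, and in §4 we deduce the result on connecting gonality. The last section treats curves through more than two points and some other consequences.

We work over $\mathbf C$. "Very general" means outside a countable union of proper closed subsets. A product of subspaces of a ring is the span of the products of their elements.

## 1. Moving hypersurfaces

Let $S_j$ be the space of forms of degree $j$ in $x_0,\dots,x_n$, and let $P_t$ be the space of polynomials in $z$ of degree less than $t$. Unless we say otherwise, $t$ is a positive integer.

Suppose that $f=(f_0,\dots,f_n)$ is a tuple of polynomials in $z$, with no common factor and with maximum degree $e$, defining a morphism $\mathbf P^1\to\mathbf P^n$ which is birational onto its image. After a linear change of coordinates, $f_0$ and $f_1$ are coprime of degree $e$. Let $V$ be the span of the $f_i$, and put
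$$
\psi_j(t)=\dim V^jP_t,\qquad \phi_j(t)=\psi_j(t)-t .
$$
Both functions are nondecreasing in $j$, and $\phi_0=0$.

A *relation* of *degree* $j$ is a polynomial $q(x;z)$, homogeneous of degree $j$ in $x$, for which $q(f(z);z)=0$. Its *height* is its degree in $z$. Thus a relation is a hypersurface which moves with $z$ and always contains $f(z)$; compare [8]. Its *gradient* is
$$
\nabla q=\Bigl(\frac{\partial q}{\partial x_i}(f(z);z)\Bigr)_{0\le i\le n}\in\mathbf C(z)^{n+1}.
$$
By Euler's formula, $\nabla q$ lies in the $n$-dimensional space $f^\perp$. Spans of gradients are always taken over $\mathbf C(z)$.

We need three elementary properties of these functions. First, multiplication by $z$ maps $V^jP_t/V^jP_{t-1}$ onto $V^jP_{t+1}/V^jP_t$. Hence $\psi_j$ is nondecreasing and concave in $t$. Since $\psi_j(0)=0$,
$$
\psi_j(t+s)\le (1+s/t)\,\psi_j(t)\qquad (s\ge0). \tag{2}
$$

Second, the kernel of the surjection $\mathcal O^{n+1}\to\mathcal O(e)$ defined by $f$ is $\bigoplus_{i=1}^n\mathcal O(-\lambda_i)$, with $\lambda_i\ge0$ and $\sum\lambda_i=e$. So there are linear relations $\ell_1,\dots,\ell_n$, of heights $\lambda_1,\dots,\lambda_n$, whose gradients are a basis of $f^\perp$. Twisting by $\mathcal O(t-1)$ and taking sections, we find that
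$$
\phi_1(t)=\sum_{i=1}^n\min(\lambda_i,t). \tag{3}
$$

Third, $V^{i+j}P_t$ contains both $f_0^jV^iP_t$ and $f_1^iV^jP_t$. An element of their intersection is divisible by $f_0^jf_1^i$, so the intersection has dimension at most $t$. Therefore
$$
\phi_{i+j}(t)\ge\phi_i(t)+\phi_j(t). \tag{4}
$$

We next pass to a hyperplane section, as in Castelnuovo's bound for the genus. Put $\xi_i=f_i/f_0$, let $a_0,\dots,a_n$ be indeterminates, and set
$$
\kappa=\mathbf C(\xi_1,a_0,\dots,a_n),\qquad L=\mathbf C(z,a_0,\dots,a_n),\qquad u=\sum_i a_i\xi_i .
$$
Then $L=\kappa(z)$ has degree $e$ over $\kappa$, and the minimal polynomial of $z$ is a scalar multiple of $f_1(Z)-\xi_1f_0(Z)$. Let $B_j\subset L$ be the $\kappa$-span of the monomials of degree $j$ in $\xi_0,\dots,\xi_n$. Since $\xi_0=1$, both $B_j$ and $uB_j$ lie in $B_{j+1}$. Put
$$
\eta_j(t)=\dim_\kappa B_jP_t .
$$
As before, $\eta_j$ is nondecreasing and concave in $t$ and satisfies (2).

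The evaluation map from $\kappa\otimes_{\mathbf C}V^jP_t\subset\kappa[Z]$ to $L$ has image $f_0^jB_jP_t$. Its kernel contains the product of the minimal polynomial with $\kappa\otimes V^{j-1}P_t$. For $j=1$ this is the whole kernel, by comparison of degrees. Thus
$$
\eta_1=\phi_1,\qquad \eta_j\le\phi_j-\phi_{j-1},\qquad \eta_j\le\eta_{j+1}\le e. \tag{5}
$$
Summing, we obtain for $1\le J<b$
$$
\sum_{j=1}^{b-1}\phi_j\ \ge\ \sum_{i=1}^{b-1}(b-i)\eta_i\ \ge\ \binom b2\eta_1+\binom{b-J+1}{2}(\eta_J-\eta_1). \tag{6}
$$

## 2. The deformation inequality

Let $\mathbf S=S_1\times\dots\times S_{h-1}$. Let $\mathcal M_e$ be the variety of pairs $(F,f)$ in which $F=(F_1,\dots,F_{h-1})\in\mathbf S$, the tuple $f$ birationally parametrizes a curve of degree $e$ as in §1, and every $F_j(f)$ vanishes. Note that each $F_j$ is a relation of height 0.

**Theorem 1.** *Suppose that $T$ is an irreducible component of $\mathcal M_e$ whose image in $\mathbf S$ has codimension at most $n$, and that $(F,f)$ is a very general point of $T$. Suppose that $q_1,\dots,q_m$ are relations, of degrees $j_1,\dots,j_m$ and heights $s_1,\dots,s_m$, and that the span of their gradients contains every $\nabla F_j$. Then for every $t$*
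$$
\sum_{j=1}^{h-1}\psi_j(t)\le nt+\sum_{i=1}^m\psi_{j_i}(t+s_i). \tag{7}
$$

*Proof.* We give $T$ its reduced structure. A tangent vector to $T$ at $(F,f)$ is a pair $(G,v)\in\mathbf S\oplus P_{e+1}^{\,n+1}$ satisfying
$$
G_j(f)+\nabla F_j\cdot v=0\qquad(1\le j<h).
$$
Let $\mathcal G$ and $\mathcal V$ be the spaces of those $G$ and those $v$ which occur. By generic smoothness, $\mathcal G$ has codimension at most $n$ in $\mathbf S$.

Let $\mathcal F$ and $\mathcal Q$ be the $\mathbf C(z)$-linear maps on $\mathbf C(z)^{n+1}$ whose components are the $\nabla F_j$ and the $\nabla q_i$ respectively. Then $\mathcal F(\mathcal VP_t)$ is the image of $\mathcal G\otimes P_t$ under the surjection $\mathbf S\otimes P_t\to\bigoplus_jV^jP_t$. By hypothesis $\ker\mathcal Q\subset\ker\mathcal F$. Hence
$$
\sum_j\psi_j(t)-nt\le\dim_{\mathbf C}\mathcal F(\mathcal VP_t)\le\dim_{\mathbf C}\mathcal Q(\mathcal VP_t).
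$$

The relations of degree $j$ and height at most $s$ form the kernel of a linear map on $S_j\otimes P_{s+1}$ which depends regularly on $f$. Since our point is very general, each of these maps has constant rank in a neighborhood of it in $T$. So each $q_i$ extends to a family of relations over such a neighborhood, of the same degree and of height at most $s_i$. Differentiating the identity $q_i(f;z)=0$ along $(G,v)$, we see that $\nabla q_i\cdot v\in V^{j_i}P_{s_i+1}$. Therefore $\mathcal Q(\mathcal VP_t)\subset\bigoplus_iV^{j_i}P_{t+s_i}$, and (7) follows. ∎

The simplest choice is to use the linear relations $\ell_1,\dots,\ell_n$. Put $\tau=\lceil e/n\rceil$. The right side of (3) is a concave nondecreasing function of a real variable $t$, so $\sum_i\phi_1(t+\lambda_i)\le n\phi_1(t+\tau)$. Thus (7) gives
$$
\sum_{j=1}^{h-1}\phi_j(t)\le n\phi_1(t+\tau)+2nt+e. \tag{8}
$$

## 3. Rational curves on complete intersections of type $(1,2,\dots,h-1)$

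**Theorem 2.** *There is an absolute constant $n_0$ with the following property. Suppose that $n\ge n_0$, that $\binom h2\ge n+2000n^{1/4}$, and that $e\ge n$. Then the set of $F\in\mathbf S$ whose zero locus contains a rational curve of degree $e$ has codimension greater than $n$.*

The proof takes five lemmas. Lemma A is a substitute for (8) which does not involve $e$. In Lemmas B and C we show that slow growth of $\eta_j$ with $j$ forces an algebraic equation of low degree between $z$ and $u$, and that such an equation in turn bounds $\phi_1$. Starting from a counterexample to the theorem, we then find one equation in Lemma D. The estimates of Lemma E will allow us to find a second equation, incompatible with the first.

**Lemma A.** *Suppose that $(F,f)$ is as in Theorem 1. For each $t$ there is an integer $w\ge0$ such that $w^3\le6\psi_3(t)/t$ and*
$$
\sum_{j=1}^{h-1-w}\phi_j(t)\le n\phi_1(t)+2nt+\frac{2\phi_1(t)\psi_3(t)}t. \tag{9}
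$$

*Proof.* Let $W$ be the span of the gradients of the cubic relations of height less than $t$, and let $w$ be its codimension in $f^\perp$. Multiplying by a power of $x_0$, we see that $W$ also contains the gradients of the linear and quadratic relations of height less than $t$.

Choose a set $I$ of $w+1$ indices for which the coordinate subspace $\mathbf C(z)^I$ meets $W$ only in zero. We claim that no nonzero relation of degree at most 3 and height less than $t$ involves only the variables $x_i$ with $i\in I$. Otherwise take one of least degree; this degree is positive. Its gradient lies in $W\cap\mathbf C(z)^I=0$. So its partial derivatives with respect to the $x_i$ are again relations, and they are not all zero, a contradiction. The claim implies that
$$
\psi_3(t)\ge t\binom{w+3}3\ge \frac{tw^3}6.
$$

We now apply Theorem 1 to three groups of relations. First take those $\ell_i$ with $\lambda_i<t$, and let $\nu$ be the number of $\ell_i$ left out. Next add at most $\nu$ cubic relations of height less than $t$, so that the gradients span $W$. Finally add at most $w$ of the $F_j$, so that the span contains every $\nabla F_j$.

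The terms contributed by the last group occur on both sides of (7). After cancelling them, we are left with at least $\sum_{j=1}^{h-1-w}\psi_j(t)$ on the left. By (2), what remains on the right is at most
$$
nt+n\psi_1(t)+\frac{\psi_1(t)}t\sum_{\lambda_i<t}\lambda_i+2\nu\psi_3(t).
$$
By (3) we have $\phi_1(t)=\sum_{\lambda_i<t}\lambda_i+\nu t$. Since $\psi_1\le\psi_3$, the last two terms add up to at most $2\phi_1(t)\psi_3(t)/t$. ∎

By an *equation* we shall mean a nonzero polynomial $\Phi\in\kappa[Z,U]$ for which $\Phi(z,u)=0$. The determinant in the next proof is modeled on the discriminant of a pair of commuting operators, as in [11].

**Lemma B.** *Suppose that $J\ge2$, that $\eta_J(2t)<e$, and that*
$$
\theta:=\frac{\eta_J(t)-\eta_1(t)}{J-1}<t.
$$
*Then there is an equation $\Phi$ with $\deg_Z\Phi\le\theta$ and $\deg_U\Phi\le\eta_J(t)/t$.*

*Proof.* Choose $j$ with $1\le j<J$ for which the function $g=\eta_{j+1}-\eta_j$ satisfies $g(t)\le\theta$. Put $E_s=B_jP_s$ and $E'_s=B_{j+1}P_s$. For $1\le s\le2t$ these are nonzero proper $\kappa$-subspaces of $L$. On the projective line over $\kappa$, with affine coordinate $Z=Z_1/Z_0$, let $\mathcal E_s$ be the cokernel of
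$$
E_s\otimes\mathcal O(-1)\to E_{s+1}\otimes\mathcal O,\qquad b\mapsto zb\otimes Z_0-b\otimes Z_1 .
$$
Define $\mathcal E'_s$ in the same way from $E'_s$ and $E'_{s+1}$.

The displayed map is injective on every geometric fiber. This is clear at infinity. At a finite point, a nonzero element of the kernel would be an eigenvector of $z$, and so would lie in $E_\infty\otimes\bar\kappa$, where $E_\infty=\bigcap_{i\ge0}z^{-i}E_s$. But $E_\infty$ is a proper ideal of the field $L=\kappa[z]$, hence zero.

Thus $\mathcal E_s$ is a vector bundle of rank $\eta_j(s+1)-\eta_j(s)$ and degree $\eta_j(s)$. The same holds for $\mathcal E'_s$, with $j+1$ in place of $j$. Inclusion and multiplication by $u$ induce two maps
$$
\alpha,\beta:\mathcal E_s\to\mathcal E'_s .
$$

We claim that if $g(s)<s$, then $\alpha$ is generically surjective. In the generic fiber of $\mathcal E'_s$ we have $[z^ib]=Z^i[b]$ for $b\in B_{j+1}$ and $i\le s$, so the classes $[b]$ span this fiber. The $s$ elements $b,zb,\dots,z^{s-1}b$ of $E'_s$ are dependent modulo $E_s$. Hence $A(z)b\in E_s$ for some nonzero $A\in\kappa[Z]$ of degree less than $s$. Then $A(Z)[b]$ lies in the image of $\alpha$, which proves the claim. Comparing ranks, we conclude that $g(s+1)\le g(s)$ whenever $g(s)<s$.

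By induction, $t>g(t)\ge g(t+1)\ge\dots\ge g(2t)\ge0$. So $g(s+1)=g(s)$ for some $s$ with $t\le s<2t$. For this $s$ the two bundles have the same rank, which by concavity is at most $\eta_j(t)/t$, and $\alpha$ is generically an isomorphism. Put
$$
\Phi=\det(U\alpha-\beta).
$$
This is a nonzero polynomial in $U$ whose degree is the common rank. Its coefficients are sections of $\mathcal O(g(s))$, that is, polynomials in $Z$ of degree at most $g(s)\le\theta$.

At the $L$-valued point $Z=z$, the multiplication map $E'_{s+1}\otimes_\kappa L\to L$ induces a nonzero functional $\mu$ on the fiber of $\mathcal E'_s$. Since $\mu\beta=u\,\mu\alpha$, the map $u\alpha-\beta$ is not surjective on this fiber. Therefore $\Phi(z,u)=0$. ∎

**Lemma C.** *Suppose that $\Phi$ is an irreducible equation with $\deg_Z\Phi=\epsilon$ and $\deg_U\Phi=\delta$, and that $\epsilon$, $\delta$, and $2\epsilon\delta$ are all less than $e$.*

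(a) *If $\Psi$ is an equation and $\epsilon\deg_U\Psi+\delta\deg_Z\Psi<e$, then $\Phi$ divides $\Psi$.*

(b) *We have $\epsilon\ge1$, and $\phi_1(t)\le(\delta+1)(t+\epsilon)$ for every $t$.*

*Proof.* Since $z$ has degree $e>\epsilon$ over $\kappa$, we have $\delta\ge1$. If $\Phi$ did not divide $\Psi$, their resultant with respect to $U$ would be a nonzero polynomial in $Z$, of degree less than $e$, vanishing at $z$. This proves (a). In particular $\partial\Phi/\partial U$ does not vanish at $(z,u)$.

For (b) we use Kronecker's device of differentiating with respect to the $a_i$. The derivation $\partial_i=\partial/\partial a_i$ of $L$ annihilates $\mathbf C(z)$, preserves $\kappa$, and sends $u$ to $\xi_i$. Hence
$$
\frac{\partial\Phi}{\partial U}(z,u)\,\xi_i=-(\partial_i\Phi)(z,u),
$$
where on the right $\partial_i$ acts on the coefficients. Multiplication by $\frac{\partial\Phi}{\partial U}(z,u)$ therefore embeds $B_1P_t$ in the span of the monomials $z^iu^l$ with $i<t+\epsilon$ and $l\le\delta$. Since $\phi_1=\eta_1$, this gives the inequality.

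If $\epsilon$ were zero, the same identity would put every $\xi_i$ in $\kappa(u)$. Since $f$ is birational, we would have $L=\kappa(u)$, and so $e\le\delta$, contrary to hypothesis. ∎

For the rest of this section we assume that the conclusion of Theorem 2 fails, and we fix a pair $(F,f)$ as in Theorem 1. Forgetting the last few $F_j$ does not increase the codimension, so we may suppose that $h$ is the least integer satisfying the hypothesis. Then $h\sim\sqrt{2n}$ as $n\to\infty$. The estimates below hold once $n$ exceeds an absolute constant; in particular the constant does not depend on $e$ or $t$.

Put
$$
N=\binom h2,\qquad J=\lfloor h/4\rfloor,\qquad r=\lceil100n^{1/4}\rceil,\qquad t_0=r\tau,\qquad \rho=e/t_0 .
$$
Since $e\ge n$, we have $e/n\le\tau\le2e/n$, and hence $n/(2r)\le\rho\le n/r$. Thus
$$
N\ge n+2+16r,\qquad J-1\ge\frac{\sqrt n}3,\qquad \sqrt n\le\rho\le\frac{n^{3/4}}{100}. \tag{10}
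$$

**Lemma D.** *There is an equation $\Phi$ with $\deg_Z\Phi\le t_0/100$ and $\deg_U\Phi\le\rho$.*

*Proof.* Let $M=\binom{h-J+1}2$. Since $N\sim n$ and $M\sim9n/16$, we have $M\ge n/2\ge N-M$. Together, (6) and (8) say that
$$
N\eta_1(t)+M\bigl(\eta_J(t)-\eta_1(t)\bigr)\le n\eta_1(t+\tau)+2nt+e. \tag{11}
$$
Put $D(t)=e-\eta_1(t)\ge0$. If $t\le4t_0$, then $2nt\le16re$. So (10) and (11) give
$$
M\bigl(\eta_J(t)-\eta_1(t)\bigr)+nD(t+\tau)+e\le ND(t)\qquad(t\le4t_0). \tag{12}
$$
In particular $D(4t_0)\ge e/N$.

Suppose that $\eta_J(2t_0)=e$. Then for $2t_0\le t\le4t_0$ we have $\eta_J(t)-\eta_1(t)=D(t)$, and (12) yields $D(t+\tau)\le D(t)/2$. Applying this $2r$ times, we find that $D(4t_0)\le4^{-r}e<e/N$, a contradiction. Hence $\eta_J(2t_0)<e$.

Now take $t=t_0$ in (11). By the analogue of (2) for $\eta_1$,
$$
n\eta_1(t_0+\tau)\le n\eta_1(t_0)+\frac{ne}r\le N\eta_1(t_0)+2\rho e.
$$
Therefore
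$$
\frac n2\bigl(\eta_J(t_0)-\eta_1(t_0)\bigr)\le(2\rho^2+2n+\rho)\,t_0\le5\rho^2t_0 .
$$
By (10), it follows that $\eta_J(t_0)-\eta_1(t_0)\le\sqrt n\,t_0/1000$. Lemma B applies with $\theta\le3t_0/1000$, and $\eta_J(t_0)/t_0\le e/t_0=\rho$. ∎

Replace $\Phi$ by an irreducible factor which vanishes at $(z,u)$, and let $\epsilon$ and $\delta$ be its degrees in $Z$ and $U$. Then
$$
\epsilon\le t_0/100,\qquad\delta\le\rho,\qquad\rho\epsilon\le e/100. \tag{13}
$$
Since $1<t_0\le e$, the hypotheses of Lemma C hold. In particular $\epsilon\ge1$.

**Lemma E.** *If $\epsilon\le t\le t_0$, then $\phi_1(t)\le3\rho t$ and $\psi_3(t)\le20\rho t$.*

*Proof.* Lemma C(b) gives $\phi_1(t)\le2(\rho+1)t\le3\rho t$.

We prove the second inequality by descending induction on $t$. To begin, $\psi_3(t_0)\le3e+t_0\le4\rho t_0$. If the inequality holds at $t+1$, then
$$
\psi_3(t)\le\psi_3(t+1)\le40\rho t.
$$
The integer $w$ of Lemma A then satisfies $w^3\le240\rho$, so that $w=O(n^{1/4})$. By (4) we have $\phi_j\ge\lfloor j/3\rfloor\phi_3$, and $\sum_{j<h-w}\lfloor j/3\rfloor\sim n/3$. Hence (9) gives
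$$
\frac n4\,\phi_3(t)\le(3n\rho+2n+240\rho^2)\,t\le4n\rho t .
$$
Thus $\psi_3(t)\le16\rho t+t\le20\rho t$. ∎

*Proof of Theorem 2.* Take $t=\epsilon$, and let $w$ be the integer provided by Lemma A. By Lemma E, $w\le5\rho^{1/3}$. For $b=h-w$ we have
$$
\binom b2\ge N-wh\ge n-wh,\qquad\binom{b-J+1}2\ge\frac n2 .
$$
Combining (6) with (9), and using Lemma E, we obtain
$$
\frac n2\bigl(\eta_J(t)-\eta_1(t)\bigr)\le wh\,\phi_1(t)+2nt+\frac{2\phi_1(t)\psi_3(t)}t\le\bigl(15h\rho^{4/3}+2n+120\rho^2\bigr)t.
$$
Now $h\le2\sqrt n$, and by (10) we have $\rho^{4/3}\le n/400$ and $\rho^2\le n^{3/2}/10^4$. So the last parenthesis is at most $0.087n^{3/2}+2n\le n^{3/2}/10$. Hence
$$
\eta_J(t)-\eta_1(t)\le\frac{\sqrt n}5\,t<(J-1)t .
$$
It follows that $\eta_J(t)\le4\rho t$, and then by (13) that $\eta_J(2t)\le8\rho\epsilon<e$.

Lemma B now provides an equation $\Psi$ with $\deg_Z\Psi<\epsilon$ and $\deg_U\Psi\le4\rho$. By (13),
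$$
\epsilon\deg_U\Psi+\delta\deg_Z\Psi\le5\rho\epsilon<e .
$$
So by Lemma C(a), $\Phi$ divides $\Psi$. This is impossible, since $\deg_Z\Psi<\deg_Z\Phi$. ∎

## 4. The connecting gonality

**Theorem 3.** *Suppose that $n$ is sufficiently large, and that $X\subset\mathbf P^{n+1}$ is a very general hypersurface of degree $d\ge2n+2$. Then*
$$
d-h(n)-1\le\operatorname{conn.gon}(X)\le d-h(n).
$$
*If $\binom{h(n)+1}2-n\ge2000n^{1/4}$, then $\operatorname{conn.gon}(X)=d-h(n)$.*

There are $O(x^{1/2})$ triangular numbers up to $x$. Hence the last hypothesis fails for only $O(x^{3/4})$ of the integers $n\le x$.

Let $p$ be a point of $X$. In affine coordinates centered at $p$, the equation of $X$ is a sum $F_1+\dots+F_d$ with $F_j\in S_j$. Then $\Lambda^h_p$ is the zero locus of $F_1,\dots,F_{h-1}$ in the space $\mathbf P^n$ of lines through $p$. We use the following result of Bastianelli, Ciliberto, Flamini, and Supino.

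**Cone theorem** ([1, Proposition 2.12] for $k=1$; [2, Proposition 4.1]). *Suppose that $n\ge3$, that $1\le k<n$, and that $X$ is very general of degree $d\ge2n+2$. Suppose that $Y\subset X$ is an irreducible subvariety of dimension $k$ through a very general point, with a dominant rational map to $\mathbf P^k$ of degree $c\le d-3$. Then for some $p\in X$, the variety $Y$ lies on the cone with vertex $p$ over a $k$-dimensional rational subvariety of $\Lambda_p^{d-c}$.*

In Lemma F we transfer Theorem 2 to the varieties $\Lambda^h_p$. In Lemma G we show that bounded degree keeps rational curves from moving in large families.

**Lemma F.** *Suppose that $n$ and $h$ are as in Theorem 2, and that $X$ is very general of degree $d\ge h$. Then for every $p\in X$, every rational curve on $\Lambda_p^h$ has degree less than $n$.*

*Proof.* Let $H$ be the space of forms of degree $d$ on $\mathbf P^{n+1}$. The universal family $\{(G,p):G(p)=0\}$ has dimension $\dim H+n$. Its fiber over a point $p$ is a vector space, and the map from this fiber to $\mathbf S$ which records $F_1,\dots,F_{h-1}$ is a linear surjection.

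For $e\ge n$, consider the constructible set of pairs for which $\Lambda^h_p$ contains a rational curve of degree $e$. By Theorem 2 it has codimension greater than $n$ in every fiber. So its dimension is less than $\dim H$, and it does not dominate $H$. There are only countably many values of $e$. ∎

**Lemma G.** *Suppose that $\Lambda$ is a closed subset of $\mathbf P^n$ whose rational curves have bounded degree. Then every family of distinct rational curves on $\Lambda$ has dimension at most $\dim\Lambda-1$.*

*Proof.* We may assume that the family is irreducible. Let $Y$ be the closure of the union of its members, and let $\widetilde Y\to Y$ be a resolution of singularities. Suppose that the family has dimension at least $\dim Y$. Then infinitely many members pass through a very general point $y$ of $Y$. Their proper transforms are free, since they pass through a very general point of $\widetilde Y$ [10, II.3.11].

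Take any $m\ge3$ of them, and attach their normalizations to a copy of $\mathbf P^1$ which is mapped to $y$. We obtain a map from a tree of rational curves to $\widetilde Y$, and the pullback of the tangent bundle is globally generated on each component. Such a map can be smoothed [10, II.7.6]. Its image cycle in $\mathbf P^n$ is reduced, so it is not a limit of multiple cycles. Hence the general smoothing maps birationally onto a rational curve in $\Lambda$ of degree at least $m$. Since $m$ is arbitrary, this contradicts the hypothesis. ∎

*Proof of Theorem 3.* The upper bound is (1), which is [2, Theorem 1.3]. For the lower bounds, let $h$ be $h(n)+1$ or $h(n)+2$, and suppose that it satisfies the hypothesis of Theorem 2. We show that $\operatorname{conn.gon}(X)>d-h$.

Since $X$ is smooth, each $\Lambda_p^h$ lies in a hyperplane of $\mathbf P^n$. By Lemma F it is not the whole hyperplane, so its dimension is at most $n-2$. By Lemmas F and G, the pairs $(p,R)$ in which $R$ is a rational curve on $\Lambda_p^h$ form a constructible set of dimension at most
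$$
n+(n-3)=2n-3.
$$
Since $d\ge2n$, the hypersurface $X$ contains no line. So the cone over $R$ with vertex $p$ meets $X$ in a curve. The pairs of points lying together on one of these curves therefore form a subset of $X\times X$ of dimension at most $2n-1$.

Suppose that two very general points of $X$ lie on an irreducible curve of gonality $c\le d-h$. Since $\Lambda_p^{d-c}\subset\Lambda_p^h$, the cone theorem places the pair in this subset, which is absurd. Hence $\operatorname{conn.gon}(X)>d-h$.

The choice $h=h(n)+1$ gives the second assertion of the theorem. The choice $h=h(n)+2$ is available for all large $n$, since
$$
\binom{h(n)+2}2-n>h(n)+1>\sqrt{2n},
$$
and it gives the first. ∎

## 5. Variations and further remarks

### (a) Curves through several points

Chen, Lazarsfeld, and Moretti [5] define the *$m$-connecting gonality* as the least gonality of an irreducible curve through $m$ general points. They show that for smooth hypersurfaces of fixed dimension it is asymptotic to $d$. Theorem 3, together with the polar construction used for two points in [2, §3], gives a precise value.

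**Theorem 4.** *Suppose that $n\ge4$, that $2\le m\le n$, and that $X\subset\mathbf P^{n+1}$ is very general of degree $d\ge2n+2$. Put*
$$
h=\min\bigl(h(n),\ \lfloor n/m\rfloor+1\bigr).
$$
*Then the $m$-connecting gonality of $X$ is at most $d-h$. Equality holds if $\lfloor n/m\rfloor<h(n)$, and also for every $m$ if $n$ satisfies all the hypotheses of Theorem 3.*

*Proof.* Let $C_p^o\subset\mathbf P^{n+1}$ be the cone over $\Lambda^o_p$ with vertex $p$. By [2, Theorem 1.1], it has dimension $n+2-o$ for every $p\in X$ and $2\le o\le n+1$. Since $X$ contains no line, $\dim(X\cap C_p^o)=n+1-o$.

Consider the set of $(p,q_1,\dots,q_m)\in X^{m+1}$ for which every $q_i$ lies on $C_p^h$. It is defined by $m(h-1)$ equations, which say that $p$ lies on the first $h-1$ polars of $X$ with respect to each $q_i$. Since $m(h-1)\le n$, it maps onto $X^m$. A component dominating $X^m$ has dimension at least $n+m(n+1-h)$, while its fibers over $p$ have dimension at most $m(n+1-h)$. So this component also dominates the first factor.

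Thus for very general $q_1,\dots,q_m$ we may take $p$ to be general and distinct from the $q_i$. Then $\Lambda_p^h$ is a smooth complete intersection, and it is Fano because $\binom h2\le n$. Hence it contains an irreducible rational curve $R$ through the $m$ lines $pq_i$ [10, V.2.13 and IV.3.9].

Projection from $p$ maps each component of the intersection of $X$ with the cone over $R$ onto $R$, and the degrees of these maps add up to at most $d-h$. A component through a very general point has gonality at least $d-n$ [3, Theorem A]. Since $2(d-n)>d-h$, all the $q_i$ lie on a single component. This proves the upper bound.

If the $m$-connecting gonality is less than $d-h$, then by the cone theorem $m$ very general points lie on some $C_p^{h+1}$. Counting dimensions, we get $n+m(n-h)\ge mn$, that is, $h\le n/m$. This is false when $h=\lfloor n/m\rfloor+1$. When $h=h(n)$, the lower bound follows from Theorem 3, since the $m$-connecting gonality is at least the connecting gonality. ∎

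### (b) Comparison with the covering gonality

Since $d-n\le\operatorname{conn.gon}(X)\le d-1$ in every dimension, Theorem 3 shows that
$$
\operatorname{conn.gon}(X)=d-\sqrt{2n}+O(1)
$$
for very general $X$ of degree $d\ge 2n+2$, with an absolute implied constant. By [1, Theorem 1.1], the connecting gonality therefore exceeds the covering gonality by $(2-\sqrt2)\sqrt n+O(1)$. That this difference should tend to infinity was suggested in [1, §5].

### (c) Subvarieties of higher dimension

The *$k$-irrationality degree* $\operatorname{irr}_k(X)$ of [1, §5] is the least degree of a dominant rational map to $\mathbf P^k$ from a $k$-dimensional subvariety through a general point. A rational variety of dimension at least two contains rational curves of unbounded degree. So Lemma F and the cone theorem show that, for $X$ as in Theorem 3 and $2\le k<n$,
$$
\operatorname{irr}_k(X)\ge d-h(n)-1 .
$$
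The lower bounds of [1] and [2] are $d-2\sqrt n+O(1)$ and $d-1-n+k$. In particular $\operatorname{irr}_2(X)-\operatorname{irr}_1(X)$ also tends to infinity with $n$.

### (d) The remaining dimensions

We have made no attempt to optimize the constants, and the dimensions in which Theorem 3 takes effect are very large. We expect that $\operatorname{conn.gon}(X)=d-h(n)$ for every $n\ge4$. The hardest case appears to be that in which $n+1$ is a triangular number. The general $\Lambda_p^{h(n)+1}$ then has trivial canonical bundle, and one cannot expect its rational curves to have bounded degree. One would have to bound the dimensions of their families by other means.
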